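\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\Q}{{\sf Q}}
\newcommand{\U}{{\sf U}}
\newcommand{\A}{{\sf A}_1}
\newcommand{\B}{{\sf B}_1}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\Large\sf A short construction of blowup solutions to the semilinear
heat equation with double power nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $u_t=\Delta u+|u|^{4/3}u-|u|^{q-1}u$ on $\R^5$ with $0<q<1$.
Harada proved that this equation has type II blowup solutions made of a
concentrating bubble and a background which vanishes at the blowup point.
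We give a short self-contained proof of his theorem, including all the
remainder estimates. The proof needs two linear problems, both on the whole
space, and no time dependent cut off function. The problem around the bubble
is solved by the spectral theorem and one ODE formula.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper deals with the equation
\begin{equation}\label{eq}
u_t=\Delta u+f(u)-g(u)\quad\text{in }\R^5\times(0,T),\qquad
f(u)=|u|^{p-1}u,\quad g(u)=|u|^{q-1}u,
\end{equation}
where $p=\frac73$ is the Sobolev exponent and $q\in(0,1)$. A blowup at time
$T$ is of type I if $(T-t)^{\frac1{p-1}}\|u(t)\|_\infty$ stays bounded, and of
type II otherwise. Large values of $u$ are driven by $f$. Small values are
driven by $g$, which can bring them to zero in finite time.

Each mechanism has its own history. For $u_t=\Delta u+f(u)$, type II blowup
was discovered by Herrero and Vel\'azquez \cite{HV} for large exponents. At
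the Sobolev exponent it was predicted by Filippas, Herrero and Vel\'azquez
\cite{FHV}. It was then established by Schweyer \cite{Sch} in dimension four,
and by del Pino, Musso and Wei \cite{dPMW} and Harada \cite{H5} in dimension
five. The last two papers use the inner-outer gluing method of
\cite{CdPM,DdPW}. For $u_t=\Delta u-g(u)$, Guo and Wu \cite{GW} and Seki
\cite{Seki} found positive solutions which reach zero at the origin faster
than the ODE rate.

Harada \cite{H} combined the two. He placed a bubble on the negative of such a
vanishing solution and obtained a new sequence of blowup rates for \eqref{eq}.
His proof is, to our knowledge, the only one so far. It joins the profiles
with moving cut off functions and derives three coupled equations, which are
split further into ten linear problems. It requires eigenvalue estimates on
large balls and bounds for a list of 37 error terms. Our aim is to prove the
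same theorem with two linear problems and six error terms.

\section{Main result}
We first describe the profiles, which are those of \cite{H}. Fix an integer
$J\ge1$ and write $r=|x|$, $s=T-t$. Let $\beta=\frac2{1-q}>2$, and let $\gamma$
be the positive root of $\gamma(\gamma+3)=q\beta(\beta+3)=(\beta-2)(\beta+3)$.
Then $\beta-2<\gamma<\beta$. We put
\[
\nu=\beta-\gamma\in(0,2),\qquad \Gamma_J=1+\tfrac{J\beta}\nu,\qquad
\eta=s^{J/\nu},\qquad
y=\tfrac x{\lambda(t)},\quad \xi=\tfrac x\eta,\quad z=\tfrac x{\sqrt s},
\]
where $\lambda(t)$ is to be found.
\begin{itemize}
\item
$\Q(y)=(1+\frac{|y|^2}{15})^{-3/2}$ solves $\Delta\Q+\Q^p=0$. We set
$\Q_\lambda=\lambda^{-3/2}\Q(y)$, $V=p\Q^{p-1}$, $H_y=\Delta_y+V$ and
$Z=\frac32\Q+y\cdot\nabla\Q$. Let $T_1(y)$ be any smooth radial solution of
$H_yT_1+Z=0$. It has a limit $\A>0$ at infinity (Section \ref{secQ}).
\item
$\U(\xi)$ is the radial solution of $\Delta\U=\U^q$ with a given value
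$\U(0)>0$, and $\U_\infty=Lr^\beta$ with $L^{q-1}=\beta(\beta+3)$ is the
homogeneous solution. There is $\B>0$ with
$\U(\xi)-\U_\infty(\xi)\sim\B|\xi|^\gamma$ at infinity (Lemma \ref{LemU}). We set
\[
\U_\eta=\eta^\beta\U(\xi),\qquad b=\U(0)\eta^\beta=\U(0)s^{\Gamma_J-1},\qquad
\sigma=-\A^{-1}b\lambda^{3/2}.
\]
\item
$\Theta_J=\B s^Jr^\gamma\ell_J(|z|^2/4)$, where $\ell_j$ is the Laguerre
polynomial of degree $j$ and parameter $\gamma+\frac32$ with $\ell_j(0)=1$. It
solves $\pa_t\Theta_J=\Delta\Theta_J-q\U_\infty^{q-1}\Theta_J$.
\item
$\theta(x)=\U_\infty\Pi(r^{\beta(p-q)})$, where $\Pi$ is any polynomial with
$\Pi(0)=0$ such that
\begin{equation}\label{theta}
\Delta W_0+f(W_0)-g(W_0)=O(r^{\gamma+2J})\quad\text{as }r\to0,
\qquad W_0=\U_\infty+\theta
\end{equation}
(Lemma \ref{Lemtheta}). The correction term of \cite[Section 4.5]{H} is of
this form.
\item
Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on
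$[2,\infty)$. Fix $\varepsilon\in(0,\frac1\nu-\frac12)$ and a small
${\sf r}_3>0$, and put
\[
\chi_1=\chi(|\sigma|^{1/3}|y|),\qquad\chi_2=\chi(s^\varepsilon|\xi|),\qquad
\chi_3=\chi(r/{\sf r}_3),\qquad\chi_4=\chi(r).
\]
\end{itemize}

\begin{thm}[Harada \cite{H}]\label{Thm}
Let $q\in(0,1)$, $J\ge1$ and $\kappa>2$. There are ${\sf d}_1,{\sf c}_1>0$ such
that for every small $T>0$ one can find a positive $\lambda\in C^1([0,T))$ and
a radial solution $u\in C(\R^5\times[0,T))\cap C^{2,1}(\R^5\times(0,T))$ of
\eqref{eq} for which
\begin{enumerate}[\rm(i)]
\item
$\begin{aligned}[t]
u={}&\Q_\lambda\chi_2+\lambda^{-3/2}\sigma T_1(y)\chi_1
-\bigl(\U_\eta\chi_2+\U_\infty(1-\chi_2)\chi_4\bigr)(1-\chi_1)\\
&-(\theta+\Theta_J)(1-\chi_2)\chi_3+u_1,
\end{aligned}$
\item
$\lambda=(1+o(1))\lambda_0$ as $t\to T$, where
$\lambda_0=\bigl(\frac{\U(0)}{2\A\Gamma_J}\bigr)^2s^{2\Gamma_J}$,
\item
$\sigma=(1+o(1))\lambda\dot\lambda$ as $t\to T$,
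\item
with $\bar\Theta_J=s^{\frac\gamma2+J}|z|^\gamma(1+|z|^2)^J$, the remainder obeys
\[
|u_1|<\begin{cases}
s^{{\sf d}_1}\lambda^{-3/2}|\sigma| & \text{for }|y|<1,\\
s^{{\sf d}_1}\U_\eta & \text{for }|y|>1,\ |\xi|<1,\\
s^{{\sf d}_1}(1+|z|^2)^{\frac32{\sf d}_1}\bar\Theta_J
 & \text{for }|\xi|>1,\ |z|<s^{-1/\kappa},\\
\frac18\U_\infty & \text{for }|z|>s^{-1/\kappa},\ |x|<1,\\
{\sf c}_1 & \text{for }|x|>1.
\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{rem}
The norm $\|u(t)\|_\infty$ is of order $s^{-3\Gamma_J}$, so the blowup is of
type II. The choice $\U(0)=2\A\Gamma_J$ makes the constant in (ii) equal to
$1$, as in \cite[Theorem 1]{H}. The choice $\U(0)=1$ gives the constant
computed in \cite[Section 4.4]{H}.
\end{rem}
\begin{rem}
In \cite{H} the bounds (iv) are printed with $\sigma$ and $\Theta_J$. Since
$\sigma<0$ and $\Theta_J$ changes sign, they have to be read with $|\sigma|$
and $\bar\Theta_J$. This agrees with the weight used in \cite[Section 5.3]{H}.
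\end{rem}

We now outline the proof. As in \cite{CdPM,dPMW}, the remainder is the sum of
an inner part $\phi(y,t)$ and an outer part $\psi(x,t)$, found by a fixed point
argument. Three observations shorten the construction.
\begin{enumerate}
\item
The profiles can simply be added, once their common parts are subtracted. This
is the classical composite expansion of matched asymptotics. The functions
$\chi_1,\chi_2$ are then needed only to put the result in the form (i).
\item
In dimension five the source of the inner equation lies in $L^2(\R^5)$. The
spectral theorem bounds $H_ye^{\tau H_y}$ by $1/\tau$ off the unstable mode,
and an ODE turns this into the decay $|y|^{-1/2}$ modulo $Z$. This weak decay
is enough: every error involving the bubble gains a power of $\lambda$ close to
$\lambda^{1/2}$, which is far below the size allowed for $\psi$. No boundary,
no orthogonality condition on the source and no second gluing (compare
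\cite{HZ}) is needed.
\item
We linearize the outer equation at $\U_\eta$ rather than at $\U_\infty$. The
derivative of $\U_\eta$ in $\eta$ is positive and yields a single barrier for
the whole range $0\le r\ll\sqrt s$. The semiinner region $r\sim\eta$ therefore
needs no equation of its own.
\end{enumerate}
Controlling $H_y\phi$ in $L^2$ and recovering $\phi$ modulo the kernel is an
idea from the energy method \cite{Sch,CMR,KM}. A spectral representation has
been used for an inner gluing problem in \cite{WZZ}, through the distorted
Fourier transform. Expanding in eigenfunctions for $r\sim\sqrt s$ goes back to
\cite{HV,Seki}, and it is combined with barriers in \cite[Section 8]{H}. We use
no lemma from \cite{H} and no linear theory from the gluing literature.

\section{Preliminary}
\subsection{Notations and standard facts}
We write $\jb y=(1+|y|^2)^{1/2}$. Constants in $\lesssim$ and $\simeq$ may
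depend on the data fixed in Section 2, but not on $T$ or on the unknowns. We
always take $T$ small. The following facts are classical.
\begin{enumerate}[(S1)]
\item
We have $Z=\frac32(1-\frac{|y|^2}{15})(1+\frac{|y|^2}{15})^{-5/2}\in H^2(\R^5)$
and $H_yZ=0$. Since $Z$ has exactly one zero, Sturm's theorem shows that the
spectrum of $H_y$ on radial $L^2$ functions consists of $(-\infty,0]$ and one
simple eigenvalue $\mu_*>0$. Its normalized eigenfunction $Y$ and $\nabla Y$
decay exponentially.
\item
Let $\|\cdot\|_\rho$ and $(\cdot,\cdot)_\rho$ refer to
$L^2(\R^5,e^{-|z|^2/4}dz)$. The normalized multiples $e_j$ of
$|z|^\gamma\ell_j(|z|^2/4)$, $j\ge0$, form an orthonormal basis of its radial
part, and
\[
\mathcal Ae_j=\mu_je_j,\qquad \mu_j=\tfrac\gamma2+j,\qquad
\mathcal A=-\Delta_z+\tfrac z2\cdot\nabla_z+\gamma(\gamma+3)|z|^{-2}.
\]
This restates the completeness and the differential equation of Laguerre
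polynomials \cite[Chapter V]{Sz}.
\item
Let $w$ solve a heat equation with bounded drift, bounded potential and source
$h$ in a bounded domain $\mathcal O$ for times $\tau\ge\tau_0$. For
$\mathcal O'\Subset\mathcal O$ and $I=[\max\{\tau_0,\tau-1\},\tau]$,
\[
\|w(\tau)\|_{L^\infty(\mathcal O')}\le C\Bigl(\sup_I\|w\|_{L^2(\mathcal O)}
+\sup_I\|h\|_{L^\infty(\mathcal O)}
+{\bf 1}_{\tau\le\tau_0+1}\|w(\tau_0)\|_{L^\infty(\mathcal O)}\Bigr),
\]
where $C$ depends only on the domains and the bounds of the coefficients
\cite[Chapter III, \S8]{LSU}.
\end{enumerate}
Solutions of linear equations on $\R^5\times[0,T)$ are weak solutions which are
bounded on $\R^5\times[0,t_1]$ for each $t_1<T$. We use the comparison principle
and the H\"older and Schauder estimates \cite{LSU} freely.

\subsection{Linearized problem around the ground state $\Q(y)$}\label{secQ}
For radial functions of $y$ we use the norms
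\[
\|\varphi\|_\sharp=\sup\jb y^{1/2}\bigl(|\varphi|+\jb y|\nabla\varphi|\bigr),
\qquad\|h\|_\flat=\sup\jb y^3|h|.
\]
Note that $\|h\|_2\lesssim\|h\|_\flat$.

\begin{lem}\label{LemODE}
Let $\varphi$ be smooth and radial with $\varphi(0)=0$. If $h=H_y\varphi$
belongs to $L^2\cap L^\infty$ and $(h,Z)=0$, then
$\|\varphi\|_\sharp\lesssim\|h\|_2+\|h\|_\infty$.
\end{lem}
\begin{proof}
Write $r$ for $|y|$. Let $\tilde Z$ be a radial solution of $H_y\tilde Z=0$ on
$r>0$ with $r^4(Z\tilde Z'-Z'\tilde Z)=1$. Reduction of order near $0$ and
$\infty$ gives $|\tilde Z|+r|\tilde Z'|\lesssim1+r^{-3}$. By variation of
constants,
\[
\varphi=\tilde Z\int_0^rhZr_1^4\,dr_1-Z\int_0^rh\tilde Zr_1^4\,dr_1,
\]
and $\varphi'$ is obtained by differentiating the two outer factors. This gives
the bound for $r\le1$. For $r\ge1$, the first integral equals
$-\int_r^\infty hZr_1^4\,dr_1$. By the Cauchy--Schwarz inequality it is
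$O(r^{-1/2}\|h\|_2)$, and the second is $O(\|h\|_\infty+r^{5/2}\|h\|_2)$. Since
$|Z|+r|Z'|\lesssim r^{-3}$, the lemma follows.
\end{proof}

We have $(V,Z)=(\frac32p-5)\int\Q^p<0$. Define
\[
\A=-\|Z\|_2^2/(V,Z)>0,\qquad G=1-T_1/\A.
\]
Then $H_yG=V+Z/\A$ is orthogonal to $Z$. Lemma \ref{LemODE}, applied to
$G-\frac{G(0)}{Z(0)}Z$, gives $\|G\|_\sharp<\infty$. In particular $T_1\to\A$
at infinity.

Next we remove from the semigroup the unstable mode and a multiple of $Z$. For
continuous radial $h$ with $\|h\|_\flat<\infty$, put $h^\perp=h-(h,Y)Y$ and
\[
c_\tau[h]=(1-\chi(\tau))\frac{(e^{\tau H_y}h^\perp)(0)}{Z(0)},\qquad
K_\tau h=e^{\tau H_y}h^\perp-c_\tau[h]Z.
\]

\begin{lem}\label{LemK}
For $\tau>0$ we have
$\|K_\tau h\|_\sharp+|\pa_\tau c_\tau[h]|\lesssim
\min\{\tau^{-1/2},\tau^{-1}\}\|h\|_\flat$.
\end{lem}
\begin{proof}
Let $\|h\|_\flat=1$ and $w=e^{\tau H_y}h^\perp$. For $\tau\le2$ we have
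$|w|\le e^{2\|V\|_\infty}e^{\tau\Delta}|h^\perp|\lesssim\jb y^{-3}$. Duhamel's
formula for $w_\tau=\Delta w+Vw$ then gives
$|\nabla w|\lesssim\tau^{-1/2}\jb y^{-3}$. This bounds $K_\tau h$ for
$\tau\le2$.

By (S1) and the spectral theorem, $\|H_y^jw\|_2\lesssim\tau^{-j}$ for $j=1,3$.
Since $H^4(\R^5)\subset L^\infty$, elliptic regularity gives
\[
\|H_yw\|_2+\|H_yw\|_\infty\lesssim\|H_yw\|_2+\|H_y^3w\|_2\lesssim\tau^{-1}
\qquad(\tau\ge1).
\]
As $w_\tau=H_yw$ and $c_\tau=0$ for $\tau\le1$, this bounds $\pa_\tau c_\tau$.
For $\tau\ge2$, the function $K_\tau h$ vanishes at the origin, and
$H_yK_\tau h=H_yw$ is orthogonal to $Z$. Lemma \ref{LemODE} completes the proof.
\end{proof}

\subsection{The steady state $\U(\xi)$ and the correction $\theta(x)$}
The expansion of $\U$ below is known \cite{Seki}. We include a proof because we
also need properties of
\[
S=\beta\U-\xi\cdot\nabla\U,\qquad D=q\bigl(\U_\infty(\xi)^{q-1}-\U(\xi)^{q-1}\bigr).
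\]

\begin{lem}\label{LemU}
We have $\U\ge\U_\infty$, $\U\simeq\jb\xi^\beta$, $S\simeq\jb\xi^\gamma$,
$0\le\xi\cdot\nabla S\le\gamma S$ and $0\le D\lesssim|\xi|^{-2}\jb\xi^{-\nu}$.
Moreover $\Delta S=q\U^{q-1}S$, and there is $\B>0$ such that
\[
\bigl|\U-\U_\infty-\B|\xi|^\gamma\bigr|+\bigl|S-\nu\B|\xi|^\gamma\bigr|
\lesssim\jb\xi^{\gamma-\nu}.
\]
\end{lem}
\begin{proof}
Write $r$ for $|\xi|$. The solution $\U$ is increasing, and it is global
because $q<1$. The equation for $S$ comes from scaling. Since $S(0)>0$, it shows
that $S$ is positive and increasing. Hence $h_0=r^{-\beta}\U$ decreases, as
$h_0'=-r^{-\beta-1}S$. Insert $\U(r_1)\ge h_0(r)r_1^\beta$ $(r_1\le r)$ in
\[
\U(r)=\U(0)+\int_0^rr_2^{-4}\int_0^{r_2}\U^qr_1^4\,dr_1dr_2.
\]
This gives $h_0\ge L^{1-q}h_0^q$, that is, $h_0\ge L$. Letting $r\to\infty$ in
the same formula gives $h_0(\infty)=L^{1-q}h_0(\infty)^q$. So $h_0(\infty)=L$
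and
\begin{equation}\label{UU}
\U-\U_\infty=r^\beta\int_r^\infty Sr_1^{-\beta-1}dr_1.
\end{equation}
Put $h=r^{-\gamma}S$. Since $\Delta r^\gamma=q\U_\infty^{q-1}r^\gamma$, the
Wronskian of $S$ and $r^\gamma$ satisfies
\begin{equation}\label{wr}
r^{4+2\gamma}h'=-\int_0^rDSr_1^{4+\gamma}dr_1\le0.
\end{equation}
Thus $rS'\le\gamma S$ and $S\lesssim\jb r^\gamma$. By \eqref{UU},
$\U-\U_\infty\lesssim\jb r^\gamma$, which gives the bound for $D$. Since $S$
increases, \eqref{wr} now yields $0\le-h'/h\lesssim r^{-1-\nu}$. So $h$ has a
positive limit $\nu\B$, and $h=\nu\B+O(r^{-\nu})$. It remains to insert this in
\eqref{UU}.
\end{proof}

\begin{lem}\label{Lemtheta}
There is a polynomial $\Pi$ with $\Pi(0)=0$ for which \eqref{theta} holds.
\end{lem}
\begin{proof}
Let $\alpha=\beta(p-q)$, $w=r^\alpha$ and $\Pi=\sum_{j=1}^Na_jw^j$. For small
$r$, the left side of \eqref{theta} divided by $\U_\infty^q$ is
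\[
1+\sum_{j=1}^N\frac{(\beta+j\alpha)(\beta+j\alpha+3)}{\beta(\beta+3)}a_jw^j
+L^{p-q}w(1+\Pi)^p-(1+\Pi)^q.
\]
The coefficient of $w^j$ is $a_j$ times a number larger than $1-q$, plus a
polynomial in $a_1,\dots,a_{j-1}$. We make these coefficients vanish for
$j=1,\dots,N$ in turn, with $N$ large.
\end{proof}

\section{Approximate solution and blowup speed}
We fix the exponents and weights
\[
d=\tfrac{2-\nu}4,\qquad a=\min\bigl\{\tfrac{\nu d}J,\tfrac1{4\Gamma_J}\bigr\},
\qquad R=s+r^2,\qquad\omega=(\eta+r)^\gamma R^J,\qquad\Omega=R^d\omega.
\]
Then $a,d\in(0,\frac12)$ and $2d+a\le2-\nu$. We will often use
$\eta^\nu=s^J$, $\eta^2\le s$, $b\lesssim s$ and
$b\simeq\eta^\gamma s^J\le\omega$. For $r\le1$ we have
$R^J\lesssim(\eta+r)^\nu$, and therefore
\begin{equation}\label{OmU}
\Omega/\U_\eta\lesssim R^d\lesssim(\eta+r)^a.
\end{equation}

\subsection{Semiinner and selfsimilar regions}
The profiles $\U_\eta$ and $\U_\infty+\theta+\Theta_J$ have the common part
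$\U_\infty+\B s^Jr^\gamma$. We therefore take as background $-W$, where
\[
W=\U_\eta\chi_4+(\theta+\tilde\Theta)\chi_3,\qquad
\tilde\Theta=\Theta_J-\B s^Jr^\gamma.
\]
For $r\le1$, the definitions and Lemma \ref{LemU} give
\begin{equation}\label{small}
|\theta|\lesssim r^{\beta+2},\qquad
|\tilde\Theta|\lesssim r^{\gamma+2}R^{J-1}\le\omega,\qquad
|\theta|+|\tilde\Theta|\lesssim r^{2-\nu}\U_\infty,\qquad
0\le\U_\eta-\U_\infty\lesssim\omega.
\end{equation}
The functions $W$, $W_t$ and $\Delta W$ are continuous and bounded
independently of $T$. By \eqref{OmU} and \eqref{small}, every sufficiently
small ${\sf r}_3\le\frac12$ satisfies
\begin{equation}\label{r3}
|\theta|+|\tilde\Theta|\le\tfrac14\U_\infty,\qquad\Omega\le\tfrac14\U_\eta
\qquad\text{for }r\le{\sf r}_3,\ s\le{\sf r}_3^2.
\end{equation}
This is the only condition on ${\sf r}_3$.

\subsection{Inner region}
Near the bubble the background is close to $-W(0,t)=-b$. The inner profile
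$\Q_\lambda+\lambda^{-3/2}\sigma T_1$ tends to the same constant as
$|y|\to\infty$, by the choice of $\sigma$. Subtracting this common part, we
arrive at the approximate solution $\Q_\lambda+bG(y)-W$. The relation
$\sigma=\lambda\dot\lambda$ reads $\dot\lambda=-\sqrt\lambda\,b/\A$. Its
positive solution vanishing at $T$ is the function $\lambda_0$ of Theorem
\ref{Thm}:
\begin{equation}\label{lam0}
\sqrt{\lambda_0}=\frac1{2\A}\int_t^Tb\,dt_1=\frac{sb}{2\A\Gamma_J}.
\end{equation}

\section{Formulation}
\subsection{Equations for $\phi(y,t)$ and $\psi(x,t)$}
We seek a solution
\begin{equation}\label{ansatz}
u=\Q_\lambda+v,\qquad v=\Phi(y,t)-W(x,t)+\psi(x,t),\qquad\Phi=bG+\phi.
\end{equation}
Put $P=q\U_\eta^{q-1}$. Using $\pa_t\Q_\lambda=-\lambda^{-5/2}\dot\lambda Z$,
$f'(\Q_\lambda)=\lambda^{-2}V$ and $H_yG=V+Z/\A$, we find
\begin{align*}
-u_t+\Delta u+f(u)-g(u)
={}&\lambda^{-2}\bigl\{-\lambda^2\phi_t+H_y\phi+V\psi+mZ\bigr\}\\
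&+\bigl\{-\psi_t+\Delta\psi-P\psi+F\bigr\}.
\end{align*}
Here $m=\lambda^{-1/2}\dot\lambda+b/\A$, and $F=F_1+\dots+F_6$ with
\begin{align*}
F_1&=W_t-\Delta W-f(W)+g(W),&
F_2&=\lambda^{-2}V(y)(b-W),\\
F_3&=\lambda^{-1/2}(m-b/\A)\,y\cdot\nabla_y\Phi-\dot bG,&
F_4&=f(u)-f(\Q_\lambda)-f'(\Q_\lambda)v+f(W),\\
F_5&=g(\psi-W)-g(u),&
F_6&=g(W-\psi)-g(W)+P\psi.
\end{align*}
It is thus enough to find $(\phi,m,\lambda,\psi)$ such that, on the whole space,
\begin{align}
\lambda^2\phi_t&=H_y\phi+V(y)\psi(\lambda y,t)+m(t)Z,\label{inner}\\
\dot\lambda&=\sqrt\lambda\,(m-b/\A),\label{mod}\\
\psi_t&=\Delta\psi-P\psi+F.\label{outer}
\end{align}

\subsection{Fixed point argument}
Let $X$ be the set of pairs $(\lambda,\psi)\in C([0,T))\times C(\R^5\times[0,T))$
with $\psi$ radial and
\[
\tfrac12\lambda_0\le\lambda\le2\lambda_0,\qquad|\psi|\le\min\{\Omega,1\}.
\]
It is convex and closed in the Fr\'echet topology of locally uniform
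convergence. Given $(\lambda,\psi)\in X$, Section \ref{secin} produces a
solution $(\phi,m)$ of \eqref{inner}. These four functions determine $F$.
Section \ref{secout} then produces a solution $\hat\psi$ of the linear equation
\eqref{outer} with this source. We define
\[
\mathcal T(\lambda,\psi)=(\hat\lambda,\hat\psi),\qquad
\hat\lambda(t)=\Bigl(\frac12\int_t^T(b/\A-m)\,dt_1\Bigr)^2.
\]
In Section \ref{secend} we apply the Schauder--Tychonoff theorem: a continuous
self-map of a nonempty closed convex subset of a Fr\'echet space has a fixed
point if its image is relatively compact.

\section{In the inner region}\label{secin}
\begin{lem}\label{LemIn}
To each $(\lambda,\psi)\in X$ one can assign a radial solution $(\phi,m)$ of
\eqref{inner}, with $\phi$, $\nabla\phi$ and $m$ continuous for $0\le t<T$, such
that
\[
\|\phi(t)\|_\sharp+|m(t)|\lesssim s^{d/2}b.
\]
For each $t$, the pair $(\phi(t),m(t))\in C^1_b(\R^5)\times\R$ depends
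continuously on $(\lambda,\psi)$.
\end{lem}
\begin{proof}
We use the time
\[
\tau=\tau_0+\int_0^t\lambda^{-2}dt_1\simeq s^{1-4\Gamma_J},\qquad
\tau_0=T^{1-4\Gamma_J}.
\]
Let $h=V(y)\psi(\lambda y,t)$, and recall that $V\lesssim\jb y^{-4}$. For
$r\le\eta$ we have $|\psi|\le\Omega\lesssim s^db$. For $r\ge\eta$, \eqref{lam0}
gives $\jb y^{-1}|\psi|\le\lambda/\eta\lesssim s^2b$. Hence
\[
\|h(\tau)\|_\flat\lesssim s^db\simeq\tau^{-\alpha_1},\qquad
\alpha_1=\tfrac{\Gamma_J-1+d}{4\Gamma_J-1}\in(0,1).
\]
Define
\begin{align*}
\phi(\tau)&=\int_{\tau_0}^\tau K_{\tau-\tau_1}h(\tau_1)\,d\tau_1
-Y\int_\tau^\infty e^{\mu_*(\tau-\tau_1)}(h(\tau_1),Y)\,d\tau_1,\\
m(\tau)&=-\int_{\tau_0}^\tau\pa_\tau c_{\tau-\tau_1}[h(\tau_1)]\,d\tau_1.
\end{align*}
Let $C(\tau)=\int_{\tau_0}^\tau c_{\tau-\tau_1}[h(\tau_1)]\,d\tau_1$. By
Duhamel's formula, $w=\phi+CZ$ solves $w_\tau=H_yw+h$. Since $c_0=0$, we have
$C'=-m$. Together with $H_yZ=0$, this gives \eqref{inner}. Using Lemma
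\ref{LemK} and splitting the integral at $\tau/2$, we get
\[
\|\phi\|_\sharp+|m|\lesssim\tau^{-\alpha_1}+\int_0^\tau
\min\{(\tau-\tau_1)^{-1/2},(\tau-\tau_1)^{-1}\}\tau_1^{-\alpha_1}d\tau_1
\lesssim\tau^{-\alpha_1}\log\tau\lesssim s^{d/2}b.
\]

For the continuity statements, note that $(\tau,h)\mapsto e^{\tau H_y}h^\perp$
is continuous from $(0,\infty)\times L^2$ to every $H^j(\R^5)$. Also $\tau(t)$
and $h(t)\in L^2$ are continuous in $(t,\lambda,\psi)$. We write the integrals
in the variable $t$ and apply dominated convergence, which is allowed because
$\frac14\le\lambda_0^2\,\frac{d\tau}{dt}\le4$.
\end{proof}

\section{In the semiinner and selfsimilar regions}\label{secout}
The source in \eqref{outer} satisfies one estimate valid in all regions. Its
proof is a direct computation, given in the Appendix.

\begin{lem}\label{LemF}
Let $(\lambda,\psi)\in X$, and let $(\phi,m)$ be as in Lemma \ref{LemIn}. Then
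$|F|\lesssim\Omega r^{a-2}$ for all $r>0$, and $|F|\lesssim1$ for
$r\ge{\sf r}_3$. For each $t_1<T$, $F$ is continuous and bounded on
$\R^5\times[0,t_1]$, with a bound independent of $(\lambda,\psi)$.
\end{lem}

The functions $e_0,\dots,e_J$ are linearly independent on $\{1<|z|<2\}$. So we
can fix radial $\zeta_0,\dots,\zeta_J\in C_c^\infty(\{1<|z|<2\})$ with
$(\zeta_i,e_j)_\rho=\delta_{ij}$ for $i,j\le J$. Let $\mathcal E$ be the span of
the functions $\zeta_j(x/\sqrt T)$.

\begin{lem}\label{LemOut}
Let $F$ be radial, continuous and bounded on $\R^5\times[0,t_1]$ for each
$t_1<T$. Assume that $|F|\le M_0\Omega|z|^ar^{-2}$. Then \eqref{outer} has
exactly one solution with $\psi(0)\in\mathcal E$ and $\sup|\psi|/\Omega<\infty$.
It satisfies $|\psi|\lesssim M_0\Omega$.
\end{lem}
\begin{proof}
Let $\psi$ be a solution with $\psi(0)\in\mathcal E$, let $t_1\le T$, and put
$M=\sup_{t<t_1}|\psi|/\Omega$. We first prove $M\lesssim M_0$, uniformly in
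$t_1$, in each of two cases:
\begin{enumerate}[(a)]
\item $t_1<T$ and $(\psi(t_1),e_j)_\rho=0$ for $j\le J$ (here $M$ is
automatically finite);
\item $t_1=T$ and $M<\infty$.
\end{enumerate}
Put $k=\frac\gamma2+J+d$. Then $\mu_J<k<\mu_{J+1}$ and
$\Omega\lesssim s^k\jb z^{2k}$.

\smallskip\noindent
{\it Step 1: the weighted $L^2$ norm.} In the variables $z$ and
$\tau=-\log s\in[\tau_0,\tau_1)$, the equation reads
\[
\psi_\tau+\mathcal A\psi=h,\qquad h=sF+s\eta^{-2}D(\xi)\psi.
\]
By Lemma \ref{LemU},
$|h|\lesssim s^k\jb z^{2k}|z|^{-2}(M_0|z|^a+M\jb\xi^{-\nu})$. The function
$|z|^{-2}$ is locally square integrable in $\R^5$, and
$|\xi|\ge T^{\frac12-\frac J\nu}|z|$ with $\frac J\nu>\frac12$. Dominated
convergence gives
\[
\|h\|_\rho\lesssim M_1e^{-k\tau},\qquad M_1=M_0+\epsilon(T)M,
\]
where $\epsilon(T)\to0$ as $T\to0$. Since $e_j\in H^2_{\rm loc}$, the
coefficients $\psi_j=(\psi,e_j)_\rho$ satisfy $\psi_j'+\mu_j\psi_j=(h,e_j)_\rho$.
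In both cases $e^{\mu_j\tau}\psi_j\to0$ as $\tau\to\tau_1$ for $j\le J$. Hence
\[
|\psi_j(\tau)|\le\int_\tau^{\tau_1}e^{\mu_j(\tau'-\tau)}\|h\|_\rho\,d\tau'
\lesssim M_1e^{-k\tau}\qquad(j\le J).
\]
In particular the initial value $\sum_{j\le J}\psi_j(\tau_0)\zeta_j$ is
$O(M_1T^k)$ in $L^\infty$. Integrating the other modes forward, we get
\[
\Bigl\|\sum_{j>J}\psi_je_j\Bigr\|_\rho\le
e^{-\mu_{J+1}(\tau-\tau_0)}\|\psi(\tau_0)\|_\rho
+\int_{\tau_0}^\tau e^{-\mu_{J+1}(\tau-\tau')}\|h\|_\rho\,d\tau'
\lesssim M_1e^{-k\tau}.
\]
So $\|\psi\|_\rho\lesssim M_1s^k$. Since $0\le sP\le\gamma(\gamma+3)|z|^{-2}$,
(S3) shows that for each $\delta\in(0,\frac12)$
\begin{equation}\label{annulus}
|\psi|\le C_\delta M_1\Omega\qquad\text{for }\delta\le|z|\le\delta^{-1}.
\end{equation}

\smallskip\noindent
{\it Step 2: barriers.} Let $\mathcal L=\pa_t-\Delta_x+P$. For $|z|\le1$ we take
\[
\bar\psi=s^{J+d}\eta^\gamma S(\xi)(2-|z|^a)\simeq\Omega.
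\]
This function is continuous and $H^2_{\rm loc}$ in $x$. By Lemma \ref{LemU}, the
factor $S(x/\eta)$ is annihilated by $\Delta_x-P$ and increases with $r$, and
$|\pa_t\bar\psi|\lesssim\Omega/s$. Since
$\Delta_x|z|^a=a(a+3)|z|^ar^{-2}$, we obtain
\[
\mathcal L\bar\psi\ge s^{J+d}\eta^\gamma S(\xi)\,r^{-2}
\bigl(a(a+3)|z|^a-C|z|^2\bigr).
\]
For $|z|\ge1$ we take $\bar\psi=r^{2k}(2-|z|^{a-2})\simeq\Omega$. Since $P\ge0$,
\[
\mathcal L\bar\psi\ge r^{2k-2}\bigl((1-\tfrac a2)|z|^a-C\bigr).
\]
We fix $\delta$, independent of $T$, so that
$\mathcal L\bar\psi\gtrsim\Omega|z|^ar^{-2}$ both in $\{|z|<\delta\}$ and in
$\{|z|>\delta^{-1}\}$. In these two regions $\psi(0)=0$, and \eqref{annulus}
controls $\psi$ on their lateral boundaries. At spatial infinity $\psi$ is
bounded while $\bar\psi\to\infty$. The comparison principle gives
$|\psi|\lesssim M_1\bar\psi$ in both regions. Thus
$M\lesssim M_0+\epsilon(T)M$, and $M\lesssim M_0$ for small $T$.

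\smallskip\noindent
{\it Step 3: existence and uniqueness.} Case (b) with $F=0$ gives uniqueness.
Case (a) with $F=0$ shows that the linear map
$\psi(0)\mapsto((\psi(t_1),e_j)_\rho)_{j\le J}$ from $\mathcal E$ to $\R^{J+1}$
is injective, hence bijective. So for the given $F$ and each $t_1<T$ there is a
solution satisfying (a). The initial values of these solutions are bounded in
the finite dimensional space $\mathcal E$. They converge along a sequence
$t_1\to T$, and the solution starting from the limit satisfies
$|\psi|\lesssim M_0\Omega$.
\end{proof}

\section{Proof of Theorem \ref{Thm}}\label{secend}
\subsection{Existence of a fixed point}
Let $(\lambda,\psi)\in X$. Lemma \ref{LemIn} and \eqref{lam0} give
$\hat\lambda=\lambda_0(1+O(s^{d/2}))$. Since $r^a\le T^{a/2}|z|^a$, Lemmas
\ref{LemF} and \ref{LemOut} give
\begin{equation}\label{psihat}
|\hat\psi|\lesssim T^{a/2}\Omega.
\end{equation}
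In particular $|\hat\psi|\lesssim T^{a/2}$ for $r\le1$. For $r\ge1$ we have
$|F|\lesssim1$ and $P\ge0$, so the maximum principle gives
$|\hat\psi|\lesssim T^{a/2}+T$. Hence $\mathcal T(X)\subset X$.

The functions $\hat\lambda$ are uniformly Lipschitz. The initial values
$\hat\psi(0)$ are bounded in $\mathcal E$, and $P$ and $F$ are uniformly bounded
for $t\le t_1<T$. So the functions $\hat\psi$ are uniformly H\"older continuous
there, and $\mathcal T(X)$ is relatively compact.

Let $(\lambda_i,\psi_i)\to(\lambda,\psi)$ in $X$. By Lemmas \ref{LemIn} and
\ref{LemF}, the corresponding functions $m$ and $F$ converge pointwise, with
uniform bounds. Hence $\hat\lambda_i\to\hat\lambda$. Every limit point of
$\hat\psi_i$ solves \eqref{outer} with the limit source, starts in $\mathcal E$
and satisfies \eqref{psihat}. It equals $\hat\psi$ by the uniqueness in Lemma
\ref{LemOut}. So $\mathcal T$ is continuous.

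Therefore $\mathcal T$ has a fixed point. It satisfies $\lambda\in C^1$ and
\eqref{inner}--\eqref{outer}. The function $u$ in \eqref{ansatz} is radial,
continuous on $\R^5\times[0,T)$ and bounded for $t\le t_1<T$, and it solves
\eqref{eq} weakly. Since $f-g$ is locally H\"older continuous, interior
regularity gives $u\in C^{2,1}(\R^5\times(0,T))$. Statement (ii) holds because
$\lambda=\hat\lambda$. Statement (iii) holds because \eqref{mod} reads
$\lambda\dot\lambda=\sigma(1-\A m/b)$.

\subsection{Estimate of $u_1(x,t)$}
We define $u_1$ by (i). It is clearly bounded for $r>1$, so let $r\le1$. On the
support of $\chi_1$ we have
$r\le2\lambda|\sigma|^{-1/3}\simeq sb^{2/3}\lesssim s\eta$. On the support of
$\chi_2$ we have $|z|\le2s^{\varepsilon'}$, where
$\varepsilon'=\frac J\nu-\frac12-\varepsilon>0$. Hence $\chi_i\chi_j=\chi_i$ for
$i<j$. Comparing (i) with \eqref{ansatz}, we obtain
\begin{align*}
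u_1-\phi-\psi={}&\Q_\lambda(1-\chi_2)+bG(1-\chi_1)+(b-\U_\eta)\chi_1
-(\theta+\tilde\Theta)\chi_2\\
&-(\U_\eta-\U_\infty-\B s^Jr^\gamma)(1-\chi_2)-\B s^Jr^\gamma(1-\chi_3).
\end{align*}
We use $\|G\|_\sharp<\infty$, Lemma \ref{LemU} and \eqref{small}. On their
supports, the six terms are bounded in order by constant multiples of
\begin{gather*}
\lambda^{3/2}\eta^{-3}\lesssim s^3b,\qquad
|\sigma|^{1/6}b\lesssim s^{1/2}b,\qquad
|\xi|^2b\lesssim s^2b,\\
(r^2|\xi|^\nu+|z|^2)\omega\lesssim(s^{1-\varepsilon\nu}+s^{2\varepsilon'})\omega,
\qquad|\xi|^{-\nu}\omega\le s^{\varepsilon\nu}\omega,\qquad s\omega.
\end{gather*}
Recall that $b\lesssim\omega$. With Lemma \ref{LemIn} and \eqref{psihat}, we
find ${\sf d}_1\in(0,\frac d4]$ such that
\begin{equation}\label{u1}
|u_1|\lesssim(s^{2{\sf d}_1}+T^{a/2}R^d)\,\omega\qquad\text{for }r\le1.
\end{equation}

The first three regions in (iv) lie in $\{|z|<s^{-1/\kappa}\}$, where
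$R\le2T^{1-2/\kappa}$. There \eqref{u1} gives
\[
|u_1|\lesssim R^{{\sf d}_1}\cdot s^{{\sf d}_1}(1+|z|^2)^{{\sf d}_1}\omega,
\]
and the factor $R^{{\sf d}_1}$ absorbs any constant when $T$ is small. For
$|\xi|\le1$ we have $|z|\le1$ and
$\omega\simeq b\simeq\lambda^{-3/2}|\sigma|\simeq\U_\eta$. For $|\xi|\ge1$ we
have $\omega\simeq\bar\Theta_J$. This proves the first three bounds. In the
fourth region $\omega\lesssim r^{\gamma+2J}\lesssim\U_\infty$, and the factor in
front of $\omega$ in \eqref{u1} tends to zero with $T$. Theorem \ref{Thm} is
proved. \qed

\section{Appendix: proof of Lemma \ref{LemF}}
By Lemma \ref{LemIn} and \eqref{lam0},
\begin{equation}\label{Phi}
|\Phi|+|y\cdot\nabla_y\Phi|+b|G|\lesssim b\jb y^{-1/2}\le b(\lambda/r)^{1/2},
\qquad\lambda^{-1/2}|m-b/\A|+|\dot b|/b\lesssim s^{-1}.
\end{equation}
In particular $|v|\lesssim1$, and $|F_3|\lesssim b/s\lesssim1$. The last claim of
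the lemma is now clear from the formulas for $F_i$. For $r\ge{\sf r}_3$ the
functions $\Q_\lambda$, $\lambda^{-2}V$ and $P$ are bounded, so
$|F|\lesssim1\lesssim\Omega r^{a-2}$ there.

From now on $r\le{\sf r}_3$, so that $W=\U_\eta+\theta+\tilde\Theta$. Since
$a\le\frac1{4\Gamma_J}$, we have $\lambda^{-a}\lesssim s^{-1/2}$, and hence
\begin{equation}\label{gain}
\lambda^{1/2}\le\lambda^{\frac12-a}\lesssim s^{1/2}b\lesssim\Omega.
\end{equation}

\smallskip\noindent
{\it The term $F_1$.} We use
\[
\pa_t\U_\eta=-\tfrac J\nu s^{J-1}\eta^\gamma S(\xi),\qquad
(\pa_t-\Delta+q\U_\infty^{q-1})\tilde\Theta=J\B s^{J-1}r^\gamma.
\]
Together with $\Delta\U_\eta=\U_\eta^q$ and $\Delta\U_\infty=\U_\infty^q$, these
give
\begin{align*}
-F_1={}&\tfrac J\nu s^{J-1}\eta^\gamma\bigl(S-\nu\B|\xi|^\gamma\bigr)
+\bigl(\Delta W_0+W_0^p-W_0^q\bigr)+\bigl(W^p-W_0^p\bigr)\\
&-\bigl\{(\U_\eta+\theta)^q-\U_\eta^q-(\U_\infty+\theta)^q+\U_\infty^q\bigr\}
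-\bigl\{W^q-(\U_\eta+\theta)^q-q\U_\infty^{q-1}\tilde\Theta\bigr\}.
\end{align*}
By Lemma \ref{LemU}, the first term is
$O(s^{2J-1}(\eta+r)^{\gamma-\nu})=O(\omega r^{-\nu})$. The next two are
$O(\omega)$ by \eqref{theta} and \eqref{small}. In the braces, every base is at
least $\frac12\U_\infty$ by \eqref{r3}. By the mean value theorem and
\eqref{small}, both braces are at most a constant times
\[
\U_\infty^{q-2}\bigl(|\theta|+|\tilde\Theta|\bigr)
\bigl(\U_\eta-\U_\infty+|\tilde\Theta|\bigr)
\lesssim\U_\infty^{q-1}r^{2-\nu}\omega\lesssim\omega r^{-\nu}.
\]
Since $2d+a\le2-\nu$, we conclude that
$|F_1|\lesssim\omega r^{-\nu}\le\Omega r^{a-2}$.

\smallskip\noindent
{\it The terms $F_2$, $F_3$, $F_4$.} The function $W$ is radial, $W(0,t)=b$ and
$\Delta W$ is bounded. So $|b-W|\lesssim r^2$ and
$|F_2|\lesssim\lambda^2(\lambda+r)^{-4}r^2\le\lambda/r$. By \eqref{Phi} and
$b\lesssim s$, we have $|F_3|\lesssim(\lambda/r)^{1/2}$. Taylor's formula gives
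\[
F_4=v^2\int_0^1(1-\vartheta)\bigl(f''(\Q_\lambda+\vartheta v)-f''(\vartheta v)\bigr)
d\vartheta+f(v)-f(-W).
\]
Since $f''$ is $\frac13$-H\"older continuous on $\R$ and $v,W$ are bounded,
\[
|F_4|\lesssim\Q_\lambda^{1/3}+|\Phi|+|\psi|\lesssim\lambda^{1/2}r^{-1}+\Omega.
\]
By \eqref{gain}, these three terms are $O(\Omega r^{-1})$, which is sufficient.

\smallskip\noindent
{\it The term $F_5$.} Put $w=W-\psi$ and $h=\Q_\lambda+\Phi$, so that
$F_5=g(w-h)-g(w)$. By \eqref{r3}, $\frac12b\le\frac12\U_\eta\le w\lesssim1$. If
$|h|\le\frac w2$, then $|F_5|\lesssim|h|/w\lesssim\min\{1,|h|/b\}$. Otherwise
$|h|\ge\frac b4$ and $|F_5|\lesssim|h|^q\lesssim1+\Q_\lambda$. In both cases
\[
|F_5|\lesssim\Q_\lambda+\min\{1,|h|/b\}\le\Q_\lambda+(\Q_\lambda/b)^{1/2}+|\Phi|/b.
\]
We use $\Q_\lambda\lesssim\lambda^{3/2}(\lambda+r)^{-3}$, $\lambda^{1/2}\lesssim b$,
\eqref{Phi} and \eqref{gain} to get
\[
|F_5|\lesssim\lambda^{\frac12-a}r^{a-2}+\lambda^{1/2}r^{-3/2}+\lambda^{1/2}r^{-1/2}
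\lesssim\Omega r^{a-2}.
\]

\smallskip\noindent
{\it The term $F_6$.} Both $W$ and $W-\psi$ are at least $\frac12\U_\eta$, and
$\U_\eta^{q-1}\simeq(\eta+r)^{-2}$. The mean value theorem, \eqref{OmU} and
\eqref{small} give
\[
|F_6|\lesssim\U_\eta^{q-1}|\psi|\,\frac{|\psi|+|\theta|+|\tilde\Theta|}{\U_\eta}
\lesssim\Omega(\eta+r)^{a-2}\le\Omega r^{a-2}.
\]
This proves Lemma \ref{LemF}. \qed

\begin{thebibliography}{99}
\bibitem{CMR}
C. Collot, F. Merle, P. Rapha\"el, Dynamics near the ground state for the
energy critical nonlinear heat equation in large dimensions,
Comm. Math. Phys. 352 (2017), 215--285.
\bibitem{CdPM}
C. Cort\'azar, M. del Pino, M. Musso, Green's function and infinite-time
bubbling in the critical nonlinear heat equation,
J. Eur. Math. Soc. 22 (2020), 283--344.
\bibitem{DdPW}
J. D\'avila, M. del Pino, J. Wei, Singularity formation for the two-dimensional
harmonic map flow into $S^2$, Invent. Math. 219 (2020), 345--466.
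\bibitem{dPMW}
M. del Pino, M. Musso, J. Wei, Type II blow-up in the 5-dimensional energy
critical heat equation, Acta Math. Sin. (Engl. Ser.) 35 (2019), 1027--1042.
\bibitem{FHV}
S. Filippas, M. A. Herrero, J. J. L. Vel\'azquez, Fast blow-up mechanisms for
sign-changing solutions of a semilinear parabolic equation with critical
nonlinearity, Proc. R. Soc. Lond. A 456 (2000), 2957--2982.
\bibitem{GW}
J.-S. Guo, C.-C. Wu, Finite time dead-core rate for the heat equation with a
strong absorption, Tohoku Math. J. 60 (2008), 37--70.
\bibitem{H5}
J. Harada, A higher speed type II blowup for the five dimensional energy
critical heat equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37
(2020), 309--341.
\bibitem{H}
J. Harada, Existence of blowup solutions to the semilinear heat equation with
double power nonlinearity, arXiv:2204.00169.
\bibitem{HZ}
J. Harada, Q. Zhang, One-bubble solution with maximum points escaping to
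infinity for the energy-critical heat equation in $\R^5$, arXiv:2609.18370.
\bibitem{HV}
M. A. Herrero, J. J. L. Vel\'azquez, Explosion de solutions d'\'equations
paraboliques semilin\'eaires supercritiques,
C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 141--145.
\bibitem{KM}
K. Kim, F. Merle, On classification of global dynamics for energy-critical
equivariant harmonic map heat flows and radial nonlinear heat equation,
arXiv:2404.04247.
\bibitem{LSU}
O. A. Lady\v zenskaja, V. A. Solonnikov, N. N. Ural'ceva, Linear and
Quasilinear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{Sch}
R. Schweyer, Type II blow-up for the four dimensional energy critical semi
linear heat equation, J. Funct. Anal. 263 (2012), 3922--3983.
\bibitem{Seki}
Y. Seki, On exact dead-core rates for a semilinear heat equation with strong
absorption, Commun. Contemp. Math. 13 (2011), 1--52.
\bibitem{Sz}
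G. Szeg\H o, Orthogonal Polynomials, 4th ed., Amer. Math. Soc., 1975.
\bibitem{WZZ}
J. Wei, Q. Zhang, Y. Zhou, Finite-time singularity formations for the
Landau--Lifshitz--Gilbert equation in dimension two, arXiv:2210.05800.
\end{thebibliography}
\end{document}
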